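\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Polynomial Convergence Rates for Quasi-Periodic Homogenization of Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convergence rates of Hu, Tu and Zhang for one-dimensional Hamilton--Jacobi equations with quasi-periodic potentials. One elementary estimate for the minimal action yields the upper and lower bounds together, with no analysis of characteristics and no regularity of the effective Hamiltonian. Their theorem on two-frequency prototypes follows with the optimal rate. The three H\"older cases of their general theorem follow with better upper bounds. We prove the remaining Sobolev case under an additional hypothesis, and show that it is false without one.
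\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $u_0$ be bounded and Lipschitz on $\R$, and let $H(y,p)=\frac12p^2-U(y)$ with $U$ quasi-periodic. Consider the viscosity solution $u^\eps$ of
\begin{equation}\tag{$C_\eps$}
u^\eps_t+H\left(\tfrac x\eps,Du^\eps\right)=0\quad\text{in }\R\times(0,\infty),\qquad u^\eps(\cdot,0)=u_0 .
\end{equation}
Ishii \cite{Ishii} showed that, as $\eps\to0$, it converges to the solution $u$ of
\begin{equation}\tag{$C$}
u_t+\Hb(Du)=0\quad\text{in }\R\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
The number $\Hb(p)$ is characterized by the existence, for each $\delta>0$, of a bounded Lipschitz viscosity solution $w$ of
\begin{equation}\label{eq:cell}\tag{CP$_\delta$}
\Hb(p)-\delta\le H(y,p+w'(y))\le\Hb(p)+\delta\quad\text{in }\R .
\end{equation}
Hu, Tu and Zhang \cite{HTZ} obtained the first polynomial bounds on $u^\eps-u$ in this setting. Our purpose is to reach these bounds by a shorter route.

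\subsection{Literature and contributions}
Periodic homogenization goes back to \cite{LPV}. The rate $O(\eps^{1/3})$ is due to \cite{CI}. For convex Hamiltonians, the rate $O(\eps)$ was proved in one dimension in \cite{MTY,Tu} and in all dimensions in \cite{TY}. For almost periodic media, a rate in terms of a modulus appears in \cite{ACS}.

The works closest to ours are \cite{HTZ} and its sequel by Tu, Zhang and Zhu \cite{TZZ}. The upper bound in \cite{HTZ} sorts the minimizing curves by energy and estimates how fast the mean velocity of each tends to $\Hb'(p)$. This calls for a modulus of continuity of $\Hb'$, and for a separate treatment of negative energies. The sequel keeps this framework, and the assumption $\Hb\in C^{1,\beta}$ for the upper bound. It improves the rates through sharp estimates for Birkhoff averages in Besov spaces.

We never estimate a mean velocity. We fix the two endpoints and \emph{choose} the energy so that the trip takes exactly the prescribed time. If every positive energy is too fast, the curve first waits at its starting point, which we place where $U$ is small. The error is then controlled by two quantities: the deviation of the integrals of $\sqrt{2(\mu+U)}$ from their means, and the distance to a point where $U$ is small. This is Proposition~\ref{prop:main}.

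Several ingredients are borrowed. The lower bound on the action is the Maupertuis--Jacobi inequality, which amounts to the corrector argument of \cite{MTY,HTZ}. Curves of constant energy are used in \cite{MTY,Tu}, and the comparison of the action with its homogenized limit is the viewpoint of \cite{TY}. That the extreme values of the potential govern the rate on the flat part of $\Hb$ was observed in \cite{ACS}. The lemmas of Sections~\ref{sec:erg} and~\ref{sec:H} rest on classical ideas, credited where they occur.

We use no result of \cite{HTZ} or \cite{TZZ}. Besides textbook facts, such as the control and Hopf--Lax formulas, the only outside input is Schmidt's theorem, needed for algebraic frequencies alone.

\subsection{Setting and main results}
We keep the hypotheses of \cite{HTZ}. Throughout, $n\ge2$ and
\begin{itemize}
\item[$(\mathcal A_0)$] $U(y)=\U(\xi y)$, where $\U\in C(\T^n)$, $\min\U=0$, and $\kappa\cdot\xi\ne0$ for all $\kappa\in\Z^n\setminus\{0\}$.
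\end{itemize}
The frequency $\xi$ has \emph{index} $\sigma$ if $|\kappa\cdot\xi|\ge C_\xi|\kappa|^{-\sigma}$ for some $C_\xi>0$ and all $\kappa\ne0$. Dirichlet's theorem forces $\sigma\ge n-1$. The two prototypes, with $n=2$ and $\gamma>0$, are
\begin{itemize}
\item[$(\mathcal A_1)$] $\U(\theta)=(2-\sin2\pi\theta_1-\sin2\pi\theta_2)^\gamma$;
\item[$(\mathcal A_2)$] $\U(\theta)=(2-\cos2\pi\theta_1-\cos2\pi\theta_2)^\gamma$.
\end{itemize}
Fix $T>0$. The estimates below hold on $\R\times[0,T]$ for $\eps\in(0,1)$, with constants depending on $\U$, $\xi$, $T$, $\mathrm{Lip}(u_0)$ and the exponents in the hypotheses.

\begin{theorem}\label{thm:proto}
Assume $(\mathcal A_1)$ or $(\mathcal A_2)$ with any $\gamma>0$, and let $\xi$ have index $\sigma<2$. Then
\[
-C\eps\le u^\eps-u\le C\eps^{\frac{2\gamma}{2\gamma+\sigma}} .
\]
\end{theorem}

\begin{remark}
The case $\sigma=1$ contains all of \cite[Theorem 1.1]{HTZ}. The lower bounds there have order $\eps$, $\eps^{1/2}$ or $\eps^{\gamma/(\gamma+1)}$. The upper bounds have order $\eps^{(\gamma-2)/(3\gamma-2)}$ for $\gamma>2$ and $|\log\eps|^{-1}$ for $\gamma=2$, whereas our exponent is at least $4/5$ in that range. For $\gamma<2$, the existence of a polynomial upper bound was left open in \cite[Question 3]{HTZ}. The lower bound $-C\eps$ for $\sigma=1$ and $\gamma>1$ is in \cite{TZZ}. The exponent $2\gamma/(2\gamma+1)$ is optimal by Proposition~\ref{prop:sharp}.
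\end{remark}

For general potentials, let $\alpha\in(0,1]$ and write $\|\cdot\|$ for the distance to $\Z$. Let $\Omega_n$ consist of the nonzero multiples of vectors $(\omega,1)$, $\omega\in\R^{n-1}$, such that for all large $R$
\begin{equation}\label{eq:Omega}
\max_i\|q\omega_i\|\ge R^{-\frac1{n-1}}\quad\text{for all integers $q$ with }0<|q|<R(\log R)^{-2}.
\end{equation}
This is the full-measure set of \cite{HTZ}, with the trivial solution $q=0$ excluded. The four hypotheses are:
\begin{itemize}
\item[$(\mathcal P_1)$] $\xi$ has index $\sigma$, and $\U^{1/2}\in H^s(\T^n)$ for some $s>\frac n2+\sigma$;
\item[$(\mathcal P_2)$] $\U^{1/2}\in C^{0,\alpha}(\T^n)$ and $\xi\in\Omega_n$;
\item[$(\mathcal P_3)$] $\U^{1/2}\in C^{0,\alpha}(\T^n)$ and each $\xi_i$ is algebraic;
\item[$(\mathcal P_4)$] $n=2$, $\U^{1/2}\in C^{0,\alpha}(\T^2)$ and $\xi$ has index $1$.
\end{itemize}

\begin{theorem}\label{thm:general}
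Assume $(\mathcal A_0)$.
\begin{itemize}
\item[(i)] With no assumption on $\Hb$,
\[
|u^\eps-u|\le
\begin{cases}
C\eps^{\frac\alpha{\alpha+n-1}}|\log\eps|^{3(n-1)}&\text{under $(\mathcal P_2)$, for $\eps\le\frac12$},\\
C_\nu\,\eps^{\frac\alpha{\alpha+n-1+\nu}}&\text{under $(\mathcal P_3)$, for every $\nu>0$},\\
C\eps^{\frac\alpha{\alpha+1}}&\text{under $(\mathcal P_4)$}.
\end{cases}
\]
\item[(ii)] Assume $(\mathcal P_1)$, and that either $\sigma<2$ or
\begin{equation}\label{eq:unif}
\sup_{0\le\mu\le\mu_0}\big\|(\mu+\U)^{1/2}\big\|_{H^s}<\infty\quad\text{for every }\mu_0>0 .
\end{equation}
Then $u^\eps-u\ge-C\eps$. If also $\Hb\in C^{1,\beta}_{\rm loc}(\R)$, then $u^\eps-u\le C\eps^{\frac{2\beta}{2\beta+1}}\le C\eps^{\frac\beta{\beta+1}}$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) contains the cases $(\mathcal P_2)$--$(\mathcal P_4)$ of \cite[Theorem 1.2]{HTZ}, whose upper bounds assume $\Hb\in C^{1,\beta}$ and lose a factor $\beta/(\beta+1)$ in the exponent. Part (ii) has a hypothesis that is absent there: the bounds $-C\eps$ and $C\eps^{\beta/(\beta+1)}$ are stated in \cite{HTZ} under $(\mathcal P_1)$ alone. We do not prove that statement, because both bounds can fail (Proposition~\ref{prop:counter}). Condition \eqref{eq:unif} is what the proof of \cite[Corollary 3.3]{HTZ} uses implicitly.
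\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:erg} contains the ergodic estimates, and Section~\ref{sec:H} computes the effective Lagrangian. Both theorems are proved in Section~\ref{sec:rate}. For Theorem~\ref{thm:proto}, only Lemmas~\ref{lem:fill} and~\ref{lem:bounded}(a) are needed from Section~\ref{sec:erg}. Section~\ref{sec:disc} gives the examples and plays no part in the proofs.

\section{Quasi-periodic functions and quantitative ergodic estimates}\label{sec:erg}

\subsection{Notation}
For $\mu\ge0$ put
\[
\F_\mu=\sqrt{2(\mu+\U)},\qquad F_\mu(y)=\F_\mu(\xi y),\qquad\phi(\mu)=\int_{\T^n}\F_\mu .
\]
With $I$ ranging over compact intervals, define
\[
D(R)=\sup_{\mu\ge0}\,\sup_{|I|\le R}\left|\int_I\big(F_\mu-\phi(\mu)\big)\,dy\right|,
\qquad
W(\ell)=\sup_{|I|=\ell}\,\min_IU .
\]
Fix a zero $\theta_0$ of $\U$ and let $d=\dist(\cdot,\theta_0)$ on $\T^n$. For $N\ge1$ let
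\[
\Psi(N)=\max\big\{|\kappa\cdot\xi|^{-1}:\kappa\in\Z^n,\ 0<|\kappa|\le N\big\}.
\]
Thus $\Psi(N)\le CN^\sigma$ when $\xi$ has index $\sigma$.

\subsection{Filling time}
The first lemma is known \cite[Section 4]{BBB}, \cite{Bou}. We include a proof, which uses a band-limited test function that changes sign, a device going back to Ingham \cite{Ing}.

\begin{lemma}\label{lem:fill}
There is $A=A(n)$ with the following property. For all $N\ge1$ and $\theta\in\T^n$, some $h\in\R$ satisfies $|h|\le A\Psi(N)$ and $\dist(\xi h,\theta)\le A/N$. Consequently
\begin{equation}\label{eq:W}
W\big(2A\Psi(N)\big)\le\max_{d\le A/N}\U .
\end{equation}
\end{lemma}

\begin{proof}
Take a nonzero $\chi\in C_c^\infty(B_{1/2})$, where $B_r$ is the open ball in $\R^{1+n}$. Put $w=(A^2-|\cdot|^2)\,|\widehat\chi|^2$, with $A$ so large that $\int w>0$. Then $w\le0$ outside $B_A$, and $\widehat w=0$ outside $B_1$. Define $\Pi:\R\times\R^n\to\T^n$ by $\Pi(s,z)=\xi\Psi(N)s+z/N$. We claim that
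\[
\int_{\R^{1+n}}(G\circ\Pi)\,w=\int_{\R^{1+n}}w\ \int_{\T^n}G\qquad\text{for all }G\in C(\T^n).
\]
By density it suffices to test $G(\theta)=e^{-2\pi i\kappa\cdot\theta}$ with $\kappa\ne0$. The left side is then $\widehat w\big(\Psi(N)\kappa\cdot\xi,\,\kappa/N\big)$. This vanishes, since $|\kappa|>N$ or $\Psi(N)|\kappa\cdot\xi|\ge1$.

Now let $G$ be the distance to $\Pi(\overline{B_A})$. The left side is at most $0$, so $G\equiv0$ and $\Pi(\overline{B_A})=\T^n$. This is the first assertion. For \eqref{eq:W}, apply it to $\theta=\theta_0-\xi a$, where $a$ is the midpoint of $I$.
\end{proof}

\subsection{Birkhoff integrals, uniformly in the energy}
Part (a) of the next lemma combines the computation behind Kato's inequality \cite{Kato} with the spacing of small divisors, as in \cite{Rus}.

\begin{lemma}\label{lem:bounded}
Let $\xi$ have index $\sigma$. Then $D$ is bounded in each of the following cases:
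\begin{itemize}
\item[(a)] $n=2$, $\sigma<2$, and the distribution $\Delta(\U^{1/2})$ belongs to $L^1(\T^2)$;
\item[(b)] $(\mathcal P_1)$ and \eqref{eq:unif} hold.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating the Fej\'er means of $\F_\mu$ term by term gives
\begin{equation}\label{eq:fourier}
D(R)\le\sup_{\mu\ge0}\,\sum_{\kappa\ne0}\frac{|\widehat{\F_\mu}(\kappa)|}{\pi|\kappa\cdot\xi|}.
\end{equation}

(a) Let $\mu>0$. Then $\F_\mu=\Phi(\F_0)$, where $\Phi(r)=\sqrt{2\mu+r^2}$ is convex and $|\Phi'|\le1$. If $G$ is a mollification of $\F_0$, then
\[
\Delta\big(\Phi(G)\big)=\Phi'(G)\Delta G+\Phi''(G)|\nabla G|^2\ge-|\Delta G| .
\]
The left side has mean zero, so its $L^1$ norm is at most $2\|\Delta G\|_{L^1}\le2\|\Delta\F_0\|_{L^1}$. Letting $G\to\F_0$, we get $|\widehat{\F_\mu}(\kappa)|\le C|\kappa|^{-2}$ with $C$ independent of $\mu$. By continuity this also holds for $\mu=0$.

There are at most $9N^2$ numbers $\kappa\cdot\xi$ with $|\kappa|\le N$. One of them is $0$, and any two differ by at least $C_\xi(2N)^{-\sigma}$. Hence
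\[
\sum_{0<|\kappa|\le N}|\kappa\cdot\xi|^{-1}\le CN^\sigma\log(2N).
\]
Summing over dyadic shells bounds \eqref{eq:fourier} by $C\sum_{j\ge0}(j+1)2^{j(\sigma-2)}<\infty$.

(b) Since $2(s-\sigma)>n$, Cauchy--Schwarz bounds the sum in \eqref{eq:fourier} by $C\|\F_\mu-\sqrt{2\mu}\|_{H^s}$. This norm is bounded for large $\mu$ by the binomial series in the Banach algebra $H^s$, and for the remaining $\mu$ by \eqref{eq:unif}.
\end{proof}

For H\"older potentials we use Bohr's argument with almost periods (see \cite{Bes}). Sharper estimates are in \cite{TZZ}, but we do not need them.

\begin{lemma}\label{lem:holder}
If $\U^{1/2}\in C^{0,\alpha}(\T^n)$, then $D(R)\le C\big(RN^{-\alpha}+\Psi(N)\big)$ for all $R\ge0$ and $N\ge1$.
\end{lemma}

\begin{proof}
The map $r\mapsto\sqrt{2\mu+r^2}$ is $1$-Lipschitz. So the H\"older seminorm and the oscillation of $\F_\mu$ are at most those of $\F_0$. Given $\theta$, take $h$ from Lemma~\ref{lem:fill}. Then
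\[
\left|\int_I\F_\mu(\theta+\xi y)\,dy-\int_{I+h}F_\mu\right|\le C|I|N^{-\alpha},
\qquad
\left|\int_{I+h}F_\mu-\int_IF_\mu\right|\le|h|\operatorname{osc}\F_\mu\le C\Psi(N).
\]
Add the two inequalities and average over $\theta\in\T^n$.
\end{proof}

It remains to express the arithmetic hypotheses through $\Psi$. The case $(\mathcal P_2)$ is an instance of Khintchine's transference principle \cite[Chapter V]{Cas}, which we prove directly.

\begin{lemma}\label{lem:psi}
Let $m=n-1$. Then $\Psi(N)\le CN^m(\log2N)^{3m}$ under $(\mathcal P_2)$, and $\Psi(N)\le C_\nu N^{m+\nu}$ for every $\nu>0$ under $(\mathcal P_3)$.
\end{lemma}

\begin{proof}
Dividing by $\xi_n$, we may assume $\xi=(\omega,1)$. Write $\kappa=(\kappa',\kappa_n)$. Only $\kappa'\ne0$ and large $N$ matter.

Schmidt's theorem \cite{Sch} states that if $1,\omega_1,\dots,\omega_m$ are real algebraic numbers, linearly independent over $\mathbb Q$, and $\nu>0$, then $\|\kappa'\cdot\omega\|\ge|\kappa'|^{-m-\nu}$ for all but finitely many $\kappa'\in\Z^m$. This settles $(\mathcal P_3)$.

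Under $(\mathcal P_2)$, let $|\kappa|\le N$, $R=(N\log^3N)^m$ and $Q=\lceil R(\log R)^{-2}\rceil$. By \eqref{eq:Omega}, the open cubes of side $R^{-1/m}$ centered at $q\omega$, $0\le q<Q$, are disjoint in $\T^m$. On these cubes $\|\kappa'\cdot\theta\|\le Q|\kappa\cdot\xi|+m(\log N)^{-3}$. The set $\{\theta:\|\kappa'\cdot\theta\|\le r\}$ has measure at most $2r$, so
\[
Q/R\le2Q|\kappa\cdot\xi|+2m(\log N)^{-3}.
\]
For large $N$ the last term is at most $\frac12(\log R)^{-2}\le Q/(2R)$. Hence $|\kappa\cdot\xi|\ge1/(4R)$.
\end{proof}

\section{The effective Hamiltonian}\label{sec:H}

Let $\Lb$ be the Legendre transform of $\Hb$, and let $M=\max\U$. The following formula for $\Hb$ is that of \cite{LPV}; compare \cite[Lemma 3.1]{HTZ}.

\begin{lemma}\label{lem:Lbar}
We have $\Hb\ge0$, and $\Hb(\pm\phi(\mu))=\mu$ for $\mu\ge0$. Consequently
\begin{equation}\label{eq:Lbar}
\Lb(v)=\sup_{\mu\ge0}\big(|v|\phi(\mu)-\mu\big),\qquad\tfrac12v^2\le\Lb(v)\le\tfrac12v^2+M .
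\end{equation}
\end{lemma}

\begin{proof}
The upper inequality in \eqref{eq:cell} holds almost everywhere, so $\Hb(p)+\delta\ge-\inf U=0$. Next, let $P$ be a Fej\'er mean of $\F_\mu$. Then $P(\xi y)-\phi(\mu)$ has a bounded primitive $w$, and
\[
H\big(y,\pm(\phi(\mu)+w')\big)=\tfrac12P(\xi y)^2-U(y).
\]
The right side tends to $\mu$ uniformly as $P\to\F_\mu$. Hence $\Hb(\pm\phi(\mu))=\mu$.

The range of $\phi$ is $[\phi(0),\infty)$, and $pv-\Hb(p)\le|v|\phi(0)$ for $|p|\le\phi(0)$. This gives the formula for $\Lb$. The bounds follow from $\sqrt{2\mu}\le\phi(\mu)\le\sqrt{2(\mu+M)}$.
\end{proof}

\section{Rate of convergence for homogenization}\label{sec:rate}

\subsection{The minimal action}
For $a,b\in\R$ and $\tau>0$ let
\[
S(a,b,\tau)=\inf\left\{\int_0^\tau\Big(\tfrac12\dot\eta^2+U(\eta)\Big)\,ds:\ \eta\text{ absolutely continuous},\ \eta(0)=a,\ \eta(\tau)=b\right\}.
\]

\begin{lemma}\label{lem:action}
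Let $I$ be the interval between $a$ and $b$, and put $\Lambda=\sup_{\mu\ge0}\big(\int_IF_\mu-\mu\tau\big)$. Then
\[
\Lambda\le S(a,b,\tau)\le\Lambda+\tau U(a).
\]
\end{lemma}

\begin{proof}
Along any curve,
\begin{equation}\label{eq:young}
\tfrac12\dot\eta^2+U(\eta)=\tfrac12\dot\eta^2+\tfrac12F_\mu(\eta)^2-\mu\ge F_\mu(\eta)|\dot\eta|-\mu ,
\end{equation}
with equality when $|\dot\eta|=F_\mu(\eta)$. Integration gives $S\ge\Lambda$.

For $\mu>0$, the monotone curve with speed $F_\mu(\eta)$ goes from $a$ to $b$ in time $\tau_\mu=\int_I1/F_\mu$. Its action is $\int_IF_\mu-\mu\tau_\mu$. If $\tau_\mu=\tau$ for some $\mu>0$, then $S\le\Lambda$.

Otherwise $\tau_\mu<\tau$ for all $\mu>0$, because $\tau_\mu$ is continuous in $\mu$ and tends to $0$ as $\mu\to\infty$. In that case, rest at $a$ for the time $\tau-\tau_\mu$ and then follow the curve. This gives $S\le\tau U(a)+\int_IF_\mu$. Let $\mu\to0$ and note that $\int_IF_0\le\Lambda$.
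\end{proof}

\subsection{The error estimate}
Since $H$ is convex in $p$, so is $\Hb$. The control formula and the Hopf--Lax formula (see \cite{Tran}) read $u^\eps(x,t)=\inf J^\eps$ and $u(x,t)=\min J$, where
\[
J^\eps(y)=u_0(y)+\eps S\Big(\frac y\eps,\frac x\eps,\frac t\eps\Big),\qquad J(y)=u_0(y)+t\Lb\Big(\frac{x-y}t\Big).
\]

\begin{proposition}\label{prop:main}
There is $C_0$, depending only on $M$ and $K=\mathrm{Lip}(u_0)$, such that for all $x\in\R$ and $t,\eps,\ell>0$,
\[
-\eps D(C_0t/\eps)\le u^\eps(x,t)-u(x,t)\le\eps D(C_0t/\eps)+C_0\eps\ell+tW(\ell).
\]
\end{proposition}

\begin{proof}
Both $J^\eps$ and $J$ are at least $u_0(x)-K|x-y|+|x-y|^2/(2t)$. At $y=x$, both are at most $u_0(x)+Mt$. Therefore $|u^\eps-u|\le(M+K^2/2)t$, and both infima may be taken over $|y-x|\le ct$, where $c=2K+\sqrt{2M}$.

By \eqref{eq:Lbar} we have $\tau\Lb((b-a)/\tau)=\sup_{\mu\ge0}(|I|\phi(\mu)-\mu\tau)$, which differs from $\Lambda$ by at most $D(|I|)$. Put $E=\eps D((c+1)t/\eps)$. Lemma~\ref{lem:action} then yields
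\begin{equation}\label{eq:J}
-E\le J^\eps(y)-J(y)\le E+tU(y/\eps)\qquad\text{for }|y-x|\le(c+1)t .
\end{equation}
The lower bound follows.

The upper bound is already proved if $t\le\eps\ell$, so assume $\eps\ell<t$. Let $y_*$ minimize $J$, and choose $y\in[y_*,y_*+\eps\ell]$ with $U(y/\eps)\le W(\ell)$. Both points lie within $(c+1)t$ of $x$. On that range $J$ has a Lipschitz constant $C=C(K,M)$, because $\Lb$ is convex and satisfies \eqref{eq:Lbar}. By \eqref{eq:J},
\[
u^\eps(x,t)\le J^\eps(y)\le J(y_*)+C\eps\ell+E+tW(\ell).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:proto}}
Here $\U^{1/2}$ is the power $\gamma/2$ of a smooth function comparable to $d^2$. Away from $\theta_0$, its gradient is therefore $O(d^{\gamma-1})$ and its Hessian is $O(d^{\gamma-2})$, which is integrable on $\T^2$. The Laplacian has no mass at $\theta_0$, since the boundary terms on a circle of radius $r$ are $O(r^\gamma)$. So $D$ is bounded by Lemma~\ref{lem:bounded}(a).

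Take $\ell=2A\Psi(N)\le CN^\sigma$. Then $W(\ell)\le CN^{-2\gamma}$ by \eqref{eq:W}, and Proposition~\ref{prop:main} gives
\[
-C\eps\le u^\eps-u\le C\big(\eps N^\sigma+N^{-2\gamma}\big).
\]
Choose $N=\eps^{-1/(2\gamma+\sigma)}$.\qed

\subsection{Proof of Theorem \ref{thm:general}}
(i) Again take $\ell=2A\Psi(N)$. Now \eqref{eq:W} gives $W(\ell)\le CN^{-2\alpha}$. By Lemma~\ref{lem:holder} and Proposition~\ref{prop:main},
\begin{equation}\label{eq:general}
|u^\eps-u|\le C\big(N^{-\alpha}+\eps\Psi(N)\big)\qquad\text{for all }N\ge1 .
\end{equation}
Insert Lemma~\ref{lem:psi}, or $\Psi(N)\le CN$ under $(\mathcal P_4)$. Choose $N=\eps^{-1/(\alpha+n-1)}$ under $(\mathcal P_2)$ and $(\mathcal P_4)$, and $N=\eps^{-1/(\alpha+n-1+\nu)}$ under $(\mathcal P_3)$.

\smallskip
(ii) If $\sigma<2$, then $n=2$ and $s>2$, so $\Delta(\U^{1/2})\in L^1$. In either case, Lemma~\ref{lem:bounded} shows that $D$ is bounded by a constant $D_0$. Proposition~\ref{prop:main} gives the lower bound.

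Suppose now that $\Hb\in C^{1,\beta}_{\rm loc}$. For $\ell\ge1$, define $\mu$ by $\phi(\mu)=\phi(0)+(2D_0+1)/\ell$. As $\Hb$ attains its minimum $0$ at $\phi(0)$, we have $\mu=\Hb(\phi(\mu))\le C\ell^{-1-\beta}$. On an interval $I$ of length $\ell$,
\[
\int_I(F_\mu-F_0)\ge\ell\big(\phi(\mu)-\phi(0)\big)-2D_0=1,\qquad F_0\,(F_\mu-F_0)\le\mu .
\]
Hence $\min_IF_0\le\mu\ell\le C\ell^{-\beta}$, so $W(\ell)\le C\ell^{-2\beta}$. Apply Proposition~\ref{prop:main} with $\ell=\eps^{-1/(2\beta+1)}$.\qed

\section{Sharpness and discussion}\label{sec:disc}

\subsection{Optimality of the upper bound}
Assume $(\mathcal A_1)$ or $(\mathcal A_2)$, so that $\U\asymp d^{2\gamma}$. For $\kappa\ne0$ there is an interval $I_\kappa$ of length $1/(2|\kappa\cdot\xi|)$ on which $\|\kappa\cdot(\xi y-\theta_0)\|\ge\frac14$. It follows that
\begin{equation}\label{eq:avoid}
d(\xi y)\ge\frac1{4|\kappa|}\qquad\text{for }y\in I_\kappa .
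\end{equation}

\begin{proposition}\label{prop:sharp}
Let $\sigma\ge1$, and suppose that $|\kappa\cdot\xi|\le C|\kappa|^{-\sigma}$ for infinitely many $\kappa$. (For $\sigma=1$ this always holds, by Dirichlet's theorem.) If $u_0=0$, then for some $c>0$
\[
\sup_{x\in\R}\,(u^\eps-u)(x,1)\ge c\,\eps^{\frac{2\gamma}{2\gamma+\sigma}}\qquad\text{along a sequence }\eps\to0 .
\]
\end{proposition}

\begin{proof}
Here $u=0$. For a large $\kappa$ as in the hypothesis, let $\eps=|\kappa|^{-2\gamma-\sigma}$. Consider a curve of duration $1/\eps$ ending at the midpoint $b$ of $I_\kappa$. If it stays in $I_\kappa$, its action is at least $c|\kappa|^{-2\gamma}/\eps=c|\kappa|^\sigma$ by \eqref{eq:avoid}. If not, it crosses one half $I$ of $I_\kappa$, and by \eqref{eq:young} its action is at least $\int_IF_0$. This is again at least $c|\kappa|^\sigma$, since $F_0$ dominates a continuous, nonnegative, nonzero periodic function. Thus $u^\eps(\eps b,1)\ge c\eps|\kappa|^\sigma=c\eps^{2\gamma/(2\gamma+\sigma)}$.
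\end{proof}

For the example $\gamma=6$, $\xi=(1,\sqrt2)$ of \cite[Remark 1]{HTZ}, the optimal rate is therefore $\eps^{12/13}$.

\subsection{Condition \texorpdfstring{$(\mathcal P_1)$}{(P1)} alone is not enough}
Take $(\mathcal A_2)$ with $\gamma=4$. Let $\xi=(1,\omega)$, where the partial quotients $a_j$ and the denominators $q_j$ of the continued fraction of $\omega$ satisfy $a_{j+1}=q_j^{39}$. Then $\|q_j\omega\|\asymp q_j^{-40}$, and $\|q\omega\|\ge\|q_j\omega\|$ for $q_j\le q<q_{j+1}$. So $\xi$ has index $40$, and $|\kappa\cdot\xi|\le C|\kappa|^{-40}$ for infinitely many $\kappa$. Since $\U^{1/2}$ is a trigonometric polynomial, $(\mathcal P_1)$ holds.

\begin{proposition}\label{prop:counter}
For these $\U$ and $\xi$:
\begin{itemize}
\item[(i)] $\Hb\in C^{1,\beta}_{\rm loc}(\R)$ with $\beta=\frac13$, but for $u_0=0$ no bound $u^\eps-u\le C\eps^{\beta/(\beta+1)}$ holds on $\R\times[0,1]$;
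\item[(ii)] for $u_0(x)=\phi(2)\min\{|x|,1\}$, no bound $u^\eps-u\ge-C\eps$ holds on $\R\times[0,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\F_\mu\asymp(\mu+d^8)^{1/2}$. For $0<\mu\le2$, polar coordinates give
\begin{equation}\label{eq:phi}
\phi'(\mu)=\int_{\T^2}\F_\mu^{-1}\asymp\mu^{-1/4},\qquad-\phi''(\mu)=\int_{\T^2}\F_\mu^{-3}\asymp\mu^{-5/4}.
\end{equation}
At $p=\phi(\mu)$, therefore, $\Hb'(p)\asymp\mu^{1/4}$ and $\Hb''(p)=-\phi''/(\phi')^3\asymp(p-\phi(0))^{-2/3}$. Also, $\Hb$ is even and smooth for $|p|>\phi(0)$, and it vanishes for $|p|\le\phi(0)$ by convexity. So $\Hb\in C^{1,1/3}_{\rm loc}$. Proposition~\ref{prop:sharp} gives an error of at least $c\eps^{1/6}$, while $\beta/(\beta+1)=\frac14$.

(ii) Suppose that $u^\eps-u\ge-C_1\eps$ for all small $\eps$. Fix $\mu\in(0,2]$ and $b\ne0$. Let $I$ be the interval between $0$ and $b$, let $\tau=\int_I1/F_\mu$, and take $\eps$ small enough that $\eps|b|,\eps\tau\le1$. The curve with speed $F_\mu$ starting from $0$ shows that
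\[
u^\eps(\eps b,\eps\tau)\le\eps\Big(\int_IF_\mu-\mu\tau\Big).
\]
On the other hand, by \eqref{eq:Lbar} and $\phi(\mu)\le\phi(2)$,
\[
u(\eps b,\eps\tau)\ge\min_y\big(u_0(y)+|\eps b-y|\phi(\mu)\big)-\mu\eps\tau\ge\eps\big(|b|\phi(\mu)-\mu\tau\big).
\]
So $v(b)=\int_0^b(F_\mu-\phi(\mu))$ satisfies $v\ge-C_1$ on $(0,\infty)$ and $v\le C_1$ on $(-\infty,0)$. As $\F_\mu$ is smooth and $\xi$ has a finite index, Fourier series give $v(b)=\mathbf v(\xi b)$ with $\mathbf v\in C(\T^2)$. Both half-orbits are dense, so $|v|\le C_1$. Including $\mu=0$ by continuity, we obtain
\begin{equation}\label{eq:contra}
\left|\int_I\big(F_\mu-\phi(\mu)\big)\right|\le2C_1\qquad\text{for all intervals $I$ and all }\mu\in[0,2].
\end{equation}

Now take a large $\kappa$ with $|\kappa\cdot\xi|\le C|\kappa|^{-40}$. Put $\mu=|\kappa|^{-10}$ and $\mathbf B=2\F_\mu-\F_0-\F_{2\mu}$. Since $\partial_\mu^2\F_\mu=-\F_\mu^{-3}$, we have $\mu^2\F_{2\mu}^{-3}\le\mathbf B\le\mu^2\F_0^{-3}$. By \eqref{eq:phi} and \eqref{eq:avoid},
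\[
\int_{\T^2}\mathbf B\ge c|\kappa|^{-15/2},\qquad\mathbf B(\xi y)\le C|\kappa|^{-8}\quad\text{on }I_\kappa .
\]
Hence $\int_{I_\kappa}\big(\int_{\T^2}\mathbf B-\mathbf B(\xi y)\big)\,dy\ge c|\kappa|^{40-15/2}\to\infty$. But \eqref{eq:contra} bounds this integral by $8C_1$, a contradiction.
\end{proof}

\subsection{Outlook}
Under $(\mathcal P_1)$ alone, $\U^{1/2}$ is Lipschitz, so \eqref{eq:general} still gives $|u^\eps-u|\le C\eps^{1/(1+\sigma)}$. The bound $u^\eps-u\ge-C\eps$ holds for $\sigma<2$ and can fail for $\sigma=40$. We have not located the threshold.

\begin{question}
For which pairs $(n,\sigma)$ does $(\mathcal P_1)$ imply $u^\eps-u\ge-C\eps$?
\end{question}

\end{document}
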